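\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ub}{U(\mathfrak b_+)}
\newcommand{\Ul}{U(\mathfrak l)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A short proof of the Skryabin equivalence for q-W algebras}
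\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Sevostyanov's equivalence between modules over a q-W algebra and equivariant modules over the locally finite part of a quantum group. The proof works at a fixed value of $q$, which may be any nonzero complex number other than a root of unity. It rests on a comparison of eigenvalues and a lemma on filtered vector spaces. It needs no classical limit, Poisson reduction, cohomology computation or Zhelobenko operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. A nilpotent element of $\g$ determines a nilpotent subalgebra $\m\subset\g$, a character $\chi$ of $\m$ and a finite W--algebra. Skryabin \cite{Sk}, extending a theorem of Kostant \cite{K}, showed that modules over the W--algebra correspond to $\g$--modules on which the elements $x-\chi(x)$, $x\in\m$, act locally nilpotently. Gan and Ginzburg \cite{GG} reproved this by passing to a commutative limit.

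The quantum group counterparts of W--algebras were introduced by Sevostyanov in \cite{S2}. They are attached to Weyl group elements $s$. In the version considered in \cite{S3}, the enveloping algebra of $\g$ is replaced by the locally finite part $A$ of a quantum group, and that of $\m$ by a coideal subalgebra $M$ with a character. One forms a cyclic $A$--module $Q$ with an adjoint action of $M$, and the q-W algebra $\cW$ is the space of invariants in $Q$. The main theorem of \cite{S3}, Theorem 7.7, says that for generic $q$ the functor $Q\otimes_{\cW}-$ identifies finitely generated $\cW$--modules with finitely generated equivariant $A$--modules, and that the latter are cofree and injective over $M$. The localization theorem of \cite{S3} is obtained by combining this with \cite{BK}.

We know of two earlier proofs. The one in \cite{S3} follows \cite{GG}. It describes the limit of $Q$ at $q=1$ by Poisson reduction and the cross--section theorem of \cite{S1}, and returns to generic $q$ by semicontinuity of cohomology. The one in \cite[Chapters 4 and 5]{S5} is formulated for a localized version of $A$ and is not confined to generic $q$. It quantizes explicit coordinates on unipotent orbits and constructs Zhelobenko type operators and monomial bases. That method also gives results at roots of unity, which we do not consider.

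Below we prove the theorem for every $q$ which is not a root of unity, using none of these constructions. The printed definitions in \cite{S3} need some repair, in a sign of the comultiplication and in the description of the category. Remarks \ref{dictionary} and \ref{category} say exactly how we read them.

The whole problem is to embed the dual of each truncation of $M$ into $Q$, with the counit going to the generator. Once this is done the theorem follows formally (Section \ref{skryabin}), as in Skryabin's argument and in Doi's theory of total integrals \cite{D}. In Section \ref{rmatrix} we compare two lists of eigenvalues to show that the standard map from the quantized function algebra to $Q$ factors through a Schubert type quotient attached to $s$. In Section \ref{bruhat} we observe that the linear equations for the required embeddings commute with the matrix of coordinate functions on the corresponding Bruhat cell. By a lemma of linear algebra (Section \ref{linear}) this forces every solution of the leading part of the equations to extend to a true solution.

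Several ingredients are borrowed. The lemma of Section \ref{linear} is a version for filtered spaces of the cross--section argument of \cite{St,S1,HL}, and the inequality behind it is the convexity property studied in \cite{NTY}. Proposition \ref{factor} is a quantum analogue of the geometric inclusion in \cite[Proposition 7.2]{S4}, and quantum matrix coefficients are also the main tool of \cite{S5}. Quantum Bruhat cells come from \cite{LS,Jo}. We prove what we need about all of these. Apart from the construction of $M$ and its character, we quote only standard facts on quantum groups and rings.

\section{Notation}

Let $\Delta$ be the root system of $\g$ and $P$ its weight lattice. They lie in a Euclidean space in which short roots have square length $2$. Fix an element $s$ of the Weyl group. Let $\h'$ be the orthogonal complement to its fixed space, $\mu\mapsto\bar\mu$ the orthogonal projection onto $\h'$, and $\Lambda$ the image of $P$. Let $\Delta_0$ be the set of roots fixed by $s$. The operator $\kappa\mu=\frac{1+s}{1-s}\bar\mu$ is rational and skew--symmetric. On $\h'$ the operator $1+\kappa$ is invertible and
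\begin{equation}\label{cayley}
1-\kappa=-(1+\kappa)s .
\end{equation}

We use a system of positive roots $\Delta_+$ associated to $s$ in the sense of \cite{S1,S2}. This means the following. There is an orthogonal decomposition $\h'=\h_1\oplus\dots\oplus\h_t$ into planes on which $s$ is a rotation and lines on which $s=-1$, and there are vectors $h_j\in\h_j$. A root $\alpha\notin\Delta_0$ is positive if and only if $(h_j,\alpha)>0$ for the last $j$ such that $\alpha\not\perp\h_j$. Let $\alpha_1,\dots,\alpha_l$ be the simple roots.

After a small perturbation of the $h_j$ we have $(h_j,\delta)\ne0$ whenever $\delta\in\Lambda$ and $\delta\not\perp\h_j$. The same rule then defines a total order on the group $\Lambda$, and $\bar\alpha>0$ for $\alpha\in\Delta_+\setminus\Delta_0$. The \emph{level} of an element $\delta>0$ of $\Lambda$ is
$$
\lev\delta=\min\{k\ge1: s^k\delta<0\}.
$$
It is finite because the $s$--orbit of $\delta$ has sum zero.

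\begin{lemma}\label{convex}
If $\delta,\delta'>0$ then $\lev(\delta+\delta')\le\max(\lev\delta,\lev\delta')$.
\end{lemma}

\begin{proof}
The level of an element depends only on its last nonzero component. Hence it suffices to treat the case when the last nonzero components of $\delta$ and $\delta'$ lie in the same $\h_j$. If $\h_j$ is a line, all three levels are $1$. Otherwise identify $\h_j$ with $\C$ so that the upper half--plane is positive and $s$ is the rotation by $\vartheta\in(0,\pi]$. The level corresponding to a component $z$ is the least $k$ with $\arg z+k\vartheta>\pi$. This is monotone in $\arg z$, and the argument of a sum lies between the arguments of the summands.
\end{proof}

Finally, fix $\lambda\in P\cap\h'$ such that $(\lambda,\alpha)>0$ for all $\alpha\in\Delta_+\setminus\Delta_0$. It exists because $\h'$ is a rational subspace and $\sum_jN^jh_j$ satisfies these inequalities for large $N$. The weight $\lambda$ is dominant and orthogonal to $\Delta_0$.

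\section{Quantum groups and q-W algebras}\label{setting}

Let $q\in\C^*$ be not a root of unity. Fix a logarithm of $q$, so that $q^r$ is defined for $r\in\mathbb Q$ and determines $r$. Let $U$ be the Drinfeld--Jimbo algebra with generators $X_i^\pm$ and $K_\nu$, where $\nu$ runs over a lattice in $\mathbb QP$ containing $P$ and $\frac12\kappa P$, and $K_\nu$ acts by $q^{(\nu,\mu)}$ in weight $\mu$. Put
$$
e_i=X_i^+K_{\kappa\alpha_i/2},\qquad f_i=K_{-\kappa\alpha_i/2}X_i^-,\qquad \tK_i=K_{(1+\kappa)\alpha_i}.
$$
As in \cite{S2,S3}, we twist the standard comultiplication by an element of the Cartan part. The $K_\nu$ remain group--like, and
$$
\Delta_s(e_i)=e_i\otimes\tK_i+1\otimes e_i,\qquad
\Delta_s(f_i)=f_i\otimes K_{-\kappa\alpha_i}+K_{-\alpha_i}\otimes f_i .
$$
We write $\Delta_s(x)=x_1\otimes x_2$, and denote the antipode and the counit by $S$ and $\varepsilon$. The $e_i$ generate a subalgebra $U^+$, and together with the $K_\nu$ they generate a Hopf subalgebra $\Ub$.

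Finite--dimensional $U$--modules are always assumed to be sums of weight spaces $F[\mu]$, $\mu\in P$. The \emph{degree} of a vector of weight $\mu$ is $\bar\mu$. We write $F_\delta$ for the part of degree $\delta\in\Lambda$, and use $F_{\ge\delta}$ and $F_{>\delta}$ accordingly. The following facts are standard (see \cite{CP,Ja}, and \cite[Section 4]{S2} for the twist).

Finite--dimensional modules are semisimple and have Weyl group invariant characters. We denote by $L(\nu)$ the simple one with highest weight $\nu$. Its dual, the simple module with lowest weight $-\nu$, is isomorphic over $U^+$ to
\begin{equation}\label{lowest}
U^+\Big/\sum_iU^+e_i^{\nu_i+1},\qquad \nu_i=2(\nu,\alpha_i)/(\alpha_i,\alpha_i).
\end{equation}
The universal R--matrix has the form
\begin{equation}\label{R}
R=q^H\sum_{\beta\in\mathbb N\Delta_+}\Theta_\beta,\qquad \Theta_0=1\otimes1,\quad \Theta_\beta\in U^+[\beta]\otimes U[-\beta],
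\end{equation}
where $q^H$ acts by $q^{(\mu,(1+\kappa)\nu)}$ on a tensor product of vectors of weights $\mu$ and $\nu$. For finite--dimensional $F$ it defines invertible elements of $\Ub\otimes\End F$ and of $\End F\otimes U$. It satisfies $R\Delta_s(x)=\Delta_s^{opp}(x)R$ and
\begin{equation}\label{Rprop}
\begin{gathered}
(\Delta_s\otimes id)R=R_{13}R_{23},\qquad (id\otimes\Delta_s)R=R_{13}R_{12},\\
R^{-1}=(S\otimes id)R=(id\otimes S^{-1})R .
\end{gathered}
\end{equation}

The q-W algebra is built from a normal ordering $\beta_1<\dots<\beta_D$ of $\Delta_+$, the corresponding root vectors $e_\beta\in U^+[\beta]$, and a character. We shall use only the following properties of these data.

\begin{enumerate}
\item[(M1)] The increasing monomials in the $e_\beta$ form a basis of $U^+$, and so do the decreasing ones. For $\alpha<\beta$ the element
$$
e_\alpha e_\beta-q^{((1+\kappa)\alpha,\beta)}e_\beta e_\alpha
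$$
is a linear combination of monomials in the $e_\gamma$ with $\alpha<\gamma<\beta$.
\item[(M2)] The ordering consists of three consecutive segments
$\Delta_0\cap\Delta_+<\Delta_1<\Delta_{\m_+}$, and $s^{-1}\Delta_1\subset-\Delta_+$.
\item[(M3)] The subalgebra $M$ generated by the $e_\beta$, $\beta\in\Delta_{\m_+}$, satisfies $\Delta_s(M)\subset M\otimes\Ub$. It has a character $\chi$ such that the roots $\gamma$ with $\chi(e_\gamma)\neq0$ span $\h'$.
\end{enumerate}

\begin{remark}\label{dictionary}
Let us match this with \cite{S3}, where the parameter is called $\varepsilon$. There $s$ is a product of two involutions $s_{\gamma_1}\cdots s_{\gamma_n}$ and $s_{\gamma_{n+1}}\cdots s_{\gamma_{l'}}$, the $\gamma_i$ form a basis of $\h'$, and the character, constructed in \cite{S2}, is assumed to be nonzero exactly on the root vectors $e_{\gamma_i}$. The ordering \cite[Proposition 5.1 and (5.8)]{S2} has the form
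$$
\Delta'<\Delta_{\m_+}<\Delta''<\Delta_0\cap\Delta_+,\qquad s^{-1}\Delta'\subset-\Delta_+,\quad s\Delta''\subset-\Delta_+ .
$$
Property (M1) is the PBW theorem with the relations of \cite{LS}. The hypothesis of \cite[Theorem 7.7]{S3}, that one of the two groups of roots $\gamma_i$ is empty or consists of simple roots, makes $\Delta'$ or $\Delta''$ empty. Its purpose is to make $M$ a coideal, by the formula for the comultiplication of root vectors \cite{KR}.

If $\Delta'$ is empty, reverse the ordering and rename $(q,s,K_\nu)$ as $(q^{-1},s^{-1},K_{-\nu})$. This does not change $U$, the $e_\beta$, $M$ or $\chi$, and gives (M1)--(M3). In the old notation the comultiplication is $e_i\mapsto e_i\otimes K_{(\kappa-1)\alpha_i}+1\otimes e_i$. This is the sign for which initial segments generate right coideals, as \cite{S3} requires. With the sign printed there it is the final segments that do so, as one sees already for $\mathfrak{sl}_3$. The sign is reversed in \cite[Section 3]{S4}.

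If $\Delta''$ is empty, a case for which \cite{S3} does not write out the definitions, move the segment $\Delta_0\cap\Delta_+$ to the front. This transforms the other roots and root vectors by the longest element of the Weyl group of $\Delta_0$. That element commutes with $s$ and fixes $\h'$ pointwise, so we again obtain (M1)--(M3).
\end{remark}

By (M1), $M$ has bases of increasing and of decreasing monomials in its generators, and it is Noetherian. We grade it by the height of weights and denote by $M^{>n}$ the sum of the components of height greater than $n$.

The right adjoint action of $U$ on itself is $\Ad x(a)=S^{-1}(x_2)ax_1$. It satisfies $\Ad x(ab)=\Ad x_2(a)\Ad x_1(b)$. Let $A\subset U$ be the subalgebra of $\Ad$--finite elements, denoted by $\C_\varepsilon[G_*]$ in \cite{S3}. Put
$$
I=U\ker\chi,\qquad X=U/I,\qquad \one=1+I,\qquad Q=A\one\subset X.
$$
For $x\in M$ let $\theta(x)=\chi(x_1)S^{-1}(x_2)$. Then $\Ad x(a)\one=\theta(x)a\one$, so the adjoint action of $M$ descends to $Q$.

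For a right $M$--module $V$ let $\Wh(V)$ be the space of vectors on which $M$ acts by the counit. An \emph{equivariant module} is a left $A$--module $V$ with a right action $\Ad$ of $M$ such that
\begin{enumerate}
\item[(E1)] the augmentation ideal of $M$ acts locally nilpotently, that is, every vector is killed by some $M^{>n}$;
\item[(E2)] $\Ad x(av)=\Ad x_2(a)\Ad x_1(v)$ for $x\in M$, $a\in A$, $v\in V$;
\item[(E3)] $(A\cap I)\Wh(V)=0$.
\end{enumerate}
Morphisms are the maps respecting both actions.

The module $Q$ is equivariant. Indeed, (E2) is inherited from $A$, and so is (E1), since $\Ad U(a)$ has finitely many weights for $a\in A$. For $v\in\Wh(Q)$ and $x\in M$ the identity $x_2\theta(x_1)=\chi(x)$ gives
\begin{equation}\label{whit}
\chi(x)v=x_2\theta(x_1)v=xv,
\end{equation}
whence (E3).

If $V$ is equivariant and $v\in\Wh(V)$, then $a\one\mapsto av$ is a well--defined morphism $Q\to V$ by (E3) and (E2). We write it as $y\mapsto yv$. Thus $\Wh(V)=\Hom(Q,V)$. In particular
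$$
\cW=\Wh(Q)=\End(Q)^{opp}
$$
is an algebra, with product $(a\one)(b\one)=ab\one$. This is the q-W algebra. It acts on $Q$ from the right and on every $\Wh(V)$ from the left.

\begin{remark}\label{category}
In \cite[Section 7]{S3} equivariant modules are introduced as specializations of modules over a ring of parameters. We define them directly at $q$, as in \cite[Section 8]{S3}, and neither assume nor assert that they lift to that ring. Also, the last axiom in \cite[Section 7]{S3} asks that $\Ad x$ act as $\theta(x)$ on $U\otimes_AV$, and records (E3) as a consequence. Only (E3) is used there, and it is what makes $\cW$ act on $\Wh(V)$. We keep only (E3). These changes can only enlarge the category, so our theorem applies to all the modules of \cite[Theorem 7.7]{S3}.

The condition on $U\otimes_AV$ cannot be kept, because it may fail for $Q$. Let $\g=\mathfrak{sl}_3$ and let $s$ be the reflection in the highest root $\gamma$. Choose a character $\zeta$ of the lattice with $\zeta(2P)=1$ and $\zeta(\gamma)=-1$. The automorphism $K_\nu\mapsto\zeta(\nu)K_\nu$, $e_i\mapsto\zeta(\alpha_i)e_i$, $f_i\mapsto f_i$ negates $e_\gamma$. It fixes $A$, which is the sum of the spaces $\Ad U(K_{2\nu})$ over dominant $\nu\in P$ \cite[7.1]{Jo}. Hence the proper left ideal $U(A\cap I)$ cannot contain $e_\gamma-\chi(e_\gamma)$, whereas by (\ref{whit}) the condition would force it to.
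\end{remark}

\section{Automorphisms of filtered vector spaces}\label{linear}

Let $\cV=\bigoplus_{\mu\in\Lambda}\cV_\mu$ be a vector space with finitely many nonzero summands, of arbitrary dimension. Every endomorphism $x$ is a finite sum of components $x_\delta$ with $x_\delta\cV_\mu\subset\cV_{\mu+\delta}$. We call $x$ \emph{filtered} if $x_\delta=0$ for $\delta<0$. The filtered endomorphisms with $x_0=1$ form a group $\cN$. We say that an automorphism \emph{has type $s$} if it lies in $\cN\dot s\cN$ for some automorphism $\dot s$ such that $\dot s\cV_\mu=\cV_{s\mu}$ for all $\mu$.

\begin{lemma}\label{split}
If a filtered endomorphism $x$ commutes with an automorphism $g$ of type $s$, then $x=nx_0n^{-1}$ for some $n\in\cN$.
\end{lemma}

\begin{proof}
Let $\n_k$ be the space of endomorphisms all of whose components have positive degrees of level at most $k$. By Lemma \ref{convex} it is a nilpotent associative algebra, so $1+\n_k$ is a group. We may conjugate $x$ and $g$ simultaneously by $\cN$, which does not change $x_0$. So assume that $g=\dot s(1+a)$ with $a\in\n_k$.

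Suppose that $k\ge2$, and let $\pr$ be the projection onto the components of level exactly $k$. The operator $b\mapsto\pr(ba)$ is nilpotent on the image of $\pr$. Hence this image contains a solution $b$ of $b+\pr(ba)=-\pr(a)$. Then $(1+b)(1+a)\in1+\n_{k-1}$. Conjugation by $\dot s$ changes a degree $\delta$ into $s\delta$, so $m=\dot s(1+b)\dot s^{-1}$ also lies in $1+\n_{k-1}$. Therefore
$$
mgm^{-1}=\dot s(1+b)(1+a)m^{-1}\in\dot s(1+\n_{k-1}).
$$
By induction we may assume that $a\in\n_1$.

We claim that now $x=x_0$. If not, choose $\delta>0$ with $x_\delta\ne0$ whose level $k$ is maximal. In the identity
$$
\dot s^{-1}x\dot s=(1+a)x(1+a)^{-1}
$$
all nonzero degrees on the right are positive of level at most $k$. The degree $s^{-1}\delta$ occurs on the left, and it is either negative or of level $k+1$. This is a contradiction.
\end{proof}

\section{The R--matrix and the Whittaker vector}\label{rmatrix}

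The next lemma is the only place where the nondegeneracy of $\chi$ is used. Note that $\bar\nu$ is the largest degree in $L(\nu)$. Since $\lambda\perp\Delta_0$, the space $L(\lambda)_\lambda$ is spanned by the highest vector $v_\lambda$. By Weyl symmetry $L(\lambda)_{s\lambda}$ is spanned by a vector $v_{s\lambda}$ of weight $s\lambda$.

\begin{lemma}\label{key}
For every dominant $\nu$ we have
$R(\one\otimes L(\nu)_{\bar\nu})\subset X\otimes L(\nu)_{\ge s\bar\nu}$.
The coefficient of $v_{s\lambda}$ in $R(\one\otimes v_\lambda)$ is a nonzero multiple of $K_{(1-\kappa)\lambda}^{-1}\one$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_p$ be the positive roots outside $\Delta_{\m_+}$. The vectors $e_{\beta_1}^{r_1}\cdots e_{\beta_p}^{r_p}\one$ form a basis of $U^+\one$, which we order lexicographically by $(r_1,\dots,r_p)$. For $\gamma\in\Delta_{\m_+}$ the operator $e_\gamma$ is triangular in this basis. Its diagonal entry at a monomial of weight $\beta$ is
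\begin{equation}\label{eig1}
\chi(e_\gamma)\,q^{-(\gamma,(1+\kappa)\beta)} .
\end{equation}
Indeed, attach to any word in the root vectors the numbers of occurrences of $e_{\beta_1},\dots,e_{\beta_p}$ in it. When two letters are transposed by (M1), the correction terms have a lexicographically smaller sequence of numbers, unless both letters lie in $M$, in which case they have the same sequence. Moving $e_\gamma$ to the right therefore gives (\ref{eig1}).

Put $F=L(\nu)$ and let $\gamma$ run over the roots with $\chi(e_\gamma)\ne0$. By (M3) the space $\one\otimes F_{\bar\nu}$ is stable under $\Delta_s(M)$. On it $\Delta_s(e_\gamma)$ acts as $\chi(e_\gamma)K_{(1+\kappa)\gamma}$ plus operators raising the weight, so its only eigenvalue is $\chi(e_\gamma)q^{(\gamma,(1-\kappa)\bar\nu)}$. The same is then true of $\Delta_s^{opp}(e_\gamma)$ on the nonzero space $Y=R(\one\otimes F_{\bar\nu})$.

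Let $\mu$ be any weight which is minimal, in the dominance order, among those for which $Y$ has a nonzero projection to $X\otimes F[\mu]$. The operator $\Delta_s^{opp}(e_\gamma)-e_\gamma\otimes1$ raises the weight of the second factor. So this projection intertwines $\Delta_s^{opp}(e_\gamma)$ with $e_\gamma\otimes1$. By (\ref{R}), a nonzero coordinate of a vector in its image has the form $K_{(1+\kappa)\mu}y$ with $y\in U^+\one$. It follows that $y$ is a generalized eigenvector of each $e_\gamma$, with eigenvalue
\begin{equation}\label{eig2}
\chi(e_\gamma)\,q^{(\gamma,(1-\kappa)\bar\nu+(1+\kappa)\bar\mu)} .
\end{equation}
Let $\beta$ be the weight of the leading monomial of $y$. Then (\ref{eig1}) equals (\ref{eig2}). Since the roots $\gamma$ span $\h'$, we get $(1-\kappa)\bar\nu+(1+\kappa)(\bar\mu+\bar\beta)=0$. By (\ref{cayley}) this means that
$$
\bar\nu=s^{-1}\bar\mu+s^{-1}\bar\beta .
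$$
Here $s^{-1}\bar\mu\le\bar\nu$ because $s^{-1}\mu$ is a weight of $F$, and $s^{-1}\bar\beta\le0$ by (M2). Hence $\bar\mu=s\bar\nu$ and $\bar\beta=0$. This proves the first assertion.

For $\nu=\lambda$ we obtain $\mu=s\lambda$, so the coefficient of $v_{s\lambda}$ is nonzero. It equals $K_{(1+\kappa)s\lambda}y$ with $y\in U^+[\lambda-s\lambda]\one$. As $\chi$ vanishes in weights outside $\h'$, all monomials in $y$ have weights in $\h'$. Thus $\beta=\bar\beta=0$, and $y$ is a multiple of $\one$. It remains to apply (\ref{cayley}).
\end{proof}

Let $\cO$ be the Hopf algebra of matrix coefficients $c_{\xi,v}(u)=\xi(uv)$ of finite--dimensional $U$--modules. It is graded by the pair of weights of $\xi$ and $v$. For $\varphi\in\cO$ we write $\varphi(x\cdot y)$ for the function $u\mapsto\varphi(xuy)$. The right coadjoint action is $\varphi\triangleleft x=\varphi(x_1\cdot S(x_2))$. Following \cite{RS}, put
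$$
\ell(\varphi)=(id\otimes\varphi S)(\Omega),\qquad \Omega=R_{21}^{-1}R^{-1}.
$$
Since $\Omega$ commutes with $\Delta_s^{opp}(U)$, we have $(\Ad x\otimes id)\Omega=(1\otimes x_2)\Omega(1\otimes S^{-1}x_1)$, that is,
\begin{equation}\label{equiv}
\Ad x(\ell(\varphi))=\ell(\varphi\triangleleft x),\qquad x\in U.
\end{equation}
Hence $\ell(\cO)\subset A$, and $\pi(\varphi)=\ell(\varphi)\one$ defines a homomorphism of right $M$--modules $\pi:\cO\to Q$.

Put $\ell^+(\varphi)=(\varphi S^2\otimes id)R$ and $\ell^-(\varphi)=(id\otimes\varphi)R$. By (\ref{Rprop}), $\ell^+$ is an algebra homomorphism, $\ell^-$ is an antihomomorphism, and $\ell(\varphi)=\ell^+(\varphi_2)\ell^-(\varphi_1)$. So if $v_j$ and $\xi_j$ are dual weight bases, then
\begin{equation}\label{product}
\pi(c_{\xi,v}\psi)=\sum_j\ell^+(c_{\xi_j,v})\,\ell(\psi)\,\ell^-(c_{\xi,v_j})\one,\qquad\psi\in\cO .
\end{equation}

Let $J_0$ be the span, over all $\nu$, of the $c_{\xi,v}$ such that $v\in L(\nu)_{\bar\nu}$ and $\xi$ vanishes on $L(\nu)_{\ge s\bar\nu}$. Put $J=J_0\cO$. Let $\xi_{s\lambda}$ be the coordinate of $v_{s\lambda}$ in a weight basis of $L(\lambda)$, and put $c=c_{\xi_{s\lambda},v_\lambda}$.

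\begin{proposition}\label{factor}
We have $\pi(J)=0$, and $\pi(c^m)\in\C^*\one$ for all $m\ge0$.
\end{proposition}

\begin{proof}
If $v\in L(\nu)_{\bar\nu}$, then by (\ref{R}) only the $v_j\in L(\nu)_{\bar\nu}$ contribute to (\ref{product}). For these $v_j$, and $\xi$ as in the definition of $J_0$, Lemma \ref{key} gives $\ell^-(c_{\xi,v_j})\one=0$. So $\pi(J)=0$.

For $c_{\xi,v}=c$ the sum has a single term, whose first factor is $K=K_{(1-\kappa)\lambda}$. By Lemma \ref{key}, $\pi(c\psi)$ is a nonzero multiple of $K\ell(\psi)K^{-1}\one$. For homogeneous $\psi$ this is a nonzero multiple of $\pi(\psi)$, by (\ref{equiv}). Now use induction on $m$.
\end{proof}

\section{The quantum Bruhat cell}\label{bruhat}

The space $J_0$, and hence $J$, is stable under the operations $\varphi\mapsto\varphi(x\cdot y)$ with $x,y\in\Ub$. Moreover
\begin{equation}\label{extreme}
c(\cdot\,e_i)=0,\qquad c(e_i\,\cdot)\in J_0,
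\end{equation}
the latter because $e_iL(\lambda)_{\ge s\lambda}\subset L(\lambda)_{>s\lambda}$. In the identity
$$
(\psi\varphi)(u)=(\varphi\otimes\psi)(R\Delta_s(u)R^{-1})
$$
the first legs of $R^{\pm1}$ lie in $\Ub$. Taking $\varphi\in J_0$ we see that $J$ is a two--sided ideal. Taking $\varphi=c$ and using (\ref{R}) and (\ref{extreme}), we see that modulo $J$ the element $c$ commutes with each homogeneous element up to a power of $q$. We may therefore form the Ore localization
$$
\cO_s=(\cO/J)[c^{-1}].
$$
The ring $\cO$ is Noetherian \cite[I.8.17, I.8.18]{BG}. (The criterion used there depends only on the shape of the commutation relations, so it is not affected by the twist, which rescales products of homogeneous elements.) Hence $\cO_s$ is Noetherian.

Let $F$ be a finite--dimensional module with dual weight bases $v_j,\xi_j$. The formula
$$
T(v\otimes\psi)=\sum_jv_j\otimes c_{\xi_j,v}\psi
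$$
defines an automorphism of the right $\cO_s$--module $\cV=F\otimes\cO_s$, whose inverse is given by the antipode. We use two gradings of $\cV$. The \emph{degree} is that of the first factor, so that $\cV_\mu=F_\mu\otimes\cO_s$. The \emph{weight} is the sum of the weights of both factors, where the weight of $c_{\xi_j,v_k}$ is the weight of $v_k$ minus that of $v_j$. The operator $T$ preserves the weight spaces $\cV[\eta]$, and each of them is graded by degree.

\begin{lemma}\label{type}
The restriction of $T$ to each $\cV[\eta]$ has type $s$.
\end{lemma}

\begin{proof}
Let $\Ul$ be the Hopf subalgebra generated by the $K_\nu$ and by the $e_i,f_i$ with $\alpha_i\in\Delta_0$. Take $k\ge\dim F$. Realize $L(k\lambda)$ as the submodule of $L(\lambda)^{\otimes k}$ generated by $w=v_\lambda^{\otimes k}$, and put $\xi=\xi_{s\lambda}^{\otimes k}$, so that $c_{\xi,w}=c^k$. Let $Z\subset F\otimes L(k\lambda)$ be the $\Ul$--submodule generated by the highest weight vectors. It is the sum of the top degree parts of the simple summands.

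Taking the coefficient of $w$ gives a $\Ul$--homomorphism $Z\to F\otimes w$. We check that it is onto by the familiar argument of \cite{PRV}. The target is generated by the $v\otimes w$, where $v$ is a weight vector killed by the $e_i$ with $\alpha_i\in\Delta_0$. By (\ref{lowest}), such a $v$ is the image of the lowest vector under a $U^+$--homomorphism $L(k\lambda)^*\to F$. For a suitable weight $\nu$ this is a $\Ub$--homomorphism $\C_\nu\otimes L(k\lambda)^*\to F$. By duality it gives a highest weight vector in $F\otimes L(k\lambda)$ in which $w$ has coefficient $v$.

Thus for each basis vector $v\in F_\mu$ there is a weight vector $\hat v=\sum v'\otimes w'$ in $Z$ which equals $v\otimes w$ modulo $F_{>\mu}\otimes L(k\lambda)$. Define
$$
n(v\otimes\psi)=\sum v'\otimes c_{\xi,w'}c^{-k}\psi .
$$
Then $n\in\cN$ is $\cO_s$--linear and preserves weights, and
$$
Tn(v\otimes c^k)=\sum_jv_j\otimes c_{\xi_j\otimes\xi,\hat v}.
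$$
The vector $\hat v\in Z$ has degree $\mu+k\lambda$. By the definition of $J_0$, the $j$-th term vanishes if $\deg v_j+ks\lambda<s(\mu+k\lambda)$. So $Tn(\cV_\mu)\subset\cV_{\ge s\mu}$.

Choose a linear automorphism $s_F$ of $F$ with $s_FF_\mu=F_{s\mu}$. The automorphism $B=Tns_F^{-1}$ of the Noetherian module $\cV$ maps each submodule $\cV_{\ge\mu}$ into itself. The ascending chain $B^{-j}\cV_{\ge\mu}$ stabilizes, so $B\cV_{\ge\mu}=\cV_{\ge\mu}$. Hence the degree zero component $B_0$ is invertible, and $Tn=n'\dot s$ with $n'\in\cN$ and $\dot s=B_0s_F$. Finally, $\dot s$ consists of the blocks $\cV_\mu\to\cV_{s\mu}$ of $Tn$. So all factors in $T=n'\dot sn^{-1}$ preserve weights.
\end{proof}

Let $C_n=(M/M^{>n})^*$, with the right action of $M$ given by $(\xi x)(y)=\xi(xy)$. Then $\Wh(C_n)=\C\varepsilon$.

\begin{proposition}\label{integral}
For each $n$ there is a homomorphism of right $M$--modules $j_n:C_n\to Q$ such that $j_n(\varepsilon)=\one$.
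\end{proposition}

\begin{proof}
Put $\partial_i\varphi=\varphi\triangleleft e_i=\varphi(e_i\cdot\tK_i^{-1})-\varphi(\cdot\,e_i\tK_i^{-1})$. Left and right translations by $\tK_i$ are automorphisms of $\cO/J$ which rescale $c$, and translations by $e_i$ are skew derivations with respect to them. All these operators extend to $\cO_s$ \cite[Lemma 1.3]{G}, and the Leibniz rule gives
\begin{equation}\label{leibniz}
\partial_i(\varphi\psi)=\varphi(\cdot\,\tK_i^{-1})\,\partial_i\psi
+\varphi(e_i\cdot\tK_i^{-1})\,\psi(\tK_i\cdot\tK_i^{-1})
-\varphi(\cdot\,e_i\tK_i^{-1})\,\psi .
\end{equation}

Let $F$ be the simple module with lowest weight $\eta=-n\lambda$ and lowest vector $v$. On $\cV=F\otimes\cO_s$ let $\partial_i$ act on the second factor, and let elements of $U$ act on the first. A vector $\phi\in\cV[\eta]$ satisfies $\tK_i^{-1}\phi(\tK_i\cdot\tK_i^{-1})=z_i\phi$, where $z_i=q^{-((1+\kappa)\alpha_i,\eta)}$. So (\ref{leibniz}), applied to the entries of $T$, reads
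$$
\partial_iT\phi=T\tK_i^{-1}\partial_i\phi+z_ie_iT\phi-Te_i\tK_i^{-1}\phi .
$$
Call an automorphism of $F$ diagonal if it is scalar on each weight space. Conjugation by diagonal automorphisms can rescale the $e_i$ by arbitrary nonzero constants. Choose a diagonal $G$ with $\tK_ie_i\tK_i^{-1}G=z_iGe_i$ for all $i$, and put $d_i=\partial_i-z_ie_i$. Then $d_i$ maps $\cV[\eta]$ to $\cV[\eta+\alpha_i]$, and the last formula becomes
\begin{equation}\label{commute}
d_i\circ TG=T\tK_i^{-1}G\circ d_i\quad\text{on }\cV[\eta].
\end{equation}

On the space $\cV[\eta]\oplus\bigoplus_i\cV[\eta+\alpha_i]$ consider the operators
$$
g=TG\oplus\bigoplus_iT\tK_i^{-1}G,\qquad
x(\phi,\phi_1,\dots,\phi_l)=(0,d_1\phi,\dots,d_l\phi).
$$
The first has type $s$ by Lemma \ref{type}, the second is filtered, and they commute by (\ref{commute}). The vector $v\otimes1$ is killed by $x_0$. Indeed, $\partial_i1=0$, while $e_iv$ is zero if $\alpha_i\in\Delta_0$ and has larger degree than $v$ otherwise. So Lemma \ref{split} provides a vector
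$$
\phi\in v\otimes1+F_{>\eta}\otimes\cO_s,\qquad \partial_i\phi=z_ie_i\phi\quad(i=1,\dots,l).
$$

By (\ref{extreme}) and (\ref{leibniz}), $\partial_i$ commutes with left multiplication by $c$ up to a nonzero constant. Multiply $\phi$ by a large power $c^m$, so that the vector and its equations lift to $F\otimes\cO/J$, and remove the constants by a diagonal automorphism. We get $\phi'\in v\otimes c^m+F_{>\eta}\otimes\cO/J$ with $\partial_i\phi'=e_i\phi'$. In other words, $\xi\mapsto(\xi\otimes id)\phi'$ is a homomorphism of right $U^+$--modules $F^*\to\cO/J$. Composing it with $\pi$ and using Proposition \ref{factor}, we obtain after rescaling an $M$--homomorphism $F^*\to Q$ which sends the coordinate of $v$ to $\one$.

It remains to map $C_n$ to $F^*$. In the basis of decreasing monomials, the projection $U^+\to M$ which kills the monomials outside $M$ is left $M$--linear and preserves weights. The monomials in the roots of $\Delta_0\cap\Delta_+$ stand on the right and span the degree zero subalgebra of $U^+$. Hence the projection kills $U^+e_i$ for $\alpha_i\in\Delta_0$. For the other $i$ we have $n\lambda_i+1>n$. By (\ref{lowest}) the projection induces a homomorphism $F\to M/M^{>n}$. Its transpose sends $\varepsilon$ to the coordinate of $v$, and the composite $C_n\to F^*\to Q$ is the required map.
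\end{proof}

\section{The Skryabin equivalence}\label{skryabin}

Let $C=\bigcup_nC_n$. This is the space of linear forms on $M$ which vanish on a power of the augmentation ideal. For an equivariant module $V$ let $V_n$ be the submodule of vectors killed by $M^{>n}$.

\begin{proposition}\label{cofree}
For every equivariant module $V$ and every $n$ the map
$$
\tau_n:C_n\otimes\Wh(V)\to V_n,\qquad\xi\otimes v\mapsto j_n(\xi)v,
$$
is an isomorphism of $M$--modules. Moreover $V\simeq C\otimes\Wh(V)$ as an $M$--module.
\end{proposition}

\begin{proof}
Choose a linear projection $\rho:V\to\Wh(V)$ and define an $M$--homomorphism $\sigma:V\to C\otimes\Wh(V)$ by $\sigma(v)(x)=\rho(\Ad x(v))$. It maps $V_n$ to $C_n\otimes\Wh(V)$. It is injective, since it is injective on $\Wh(V)$ and every nonzero submodule meets $\Wh(V)$ by (E1).

The map $\tau_n$ is $M$--linear, and $\sigma\tau_n-1$ kills the invariants $\varepsilon\otimes\Wh(V)$. Therefore $\sigma\tau_n-1$ maps the annihilator of the $(k+1)$-st power of the augmentation ideal into the annihilator of the $k$-th power, and so is nilpotent. Thus $\sigma\tau_n$ is invertible. It follows that $\sigma|_{V_n}$ and $\tau_n$ are bijective for all $n$.
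\end{proof}

\begin{lemma}\label{injective}
For every vector space $E$ the right $M$--module $C\otimes E$ is injective.
\end{lemma}

\begin{proof}
As in \cite{S3}, this is an Artin--Rees argument. The ring $\bigoplus_{k\in\mathbb Z}M^{\ge k}z^k$ is a polynomial ring in $z^{-1}$ over a copy of $M$, so it is Noetherian. If $\mathfrak a\subset M$ is a right ideal, then $\bigoplus_k(\mathfrak a\cap M^{\ge k})z^k$ is finitely generated. Hence there is $r\ge0$ such that $\mathfrak a\cap M^{>n+r}\subset\mathfrak aM^{>n}$ for all $n$.

A homomorphism $\mathfrak a\to C\otimes E$ has image in some $C_n\otimes E$, so it kills $\mathfrak a\cap M^{>n+r}$. It is thus a homomorphism from a right ideal of $M/M^{>n+r}$ to the injective $M/M^{>n+r}$--module $C_{n+r}\otimes E$, and it extends to $M$. Baer's criterion completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
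{\bf (cf. \cite{S3}, Theorem 7.7)}
In the setting of Section \ref{setting}, with $q$ not a root of unity, the functors
$$
E\mapsto Q\otimes_{\cW}E,\qquad V\mapsto\Wh(V)
$$
are mutually inverse equivalences between left $\cW$--modules and equivariant modules. Finitely generated $\cW$--modules correspond to equivariant modules finitely generated over $A$.

Every equivariant module $V$ is isomorphic to $C\otimes\Wh(V)$ as a right $M$--module, and is injective over $M$. In particular $\operatorname{Ext}^\bullet_M(\C,V)=\Wh(V)$, and the functor $\Wh$ is exact.
\end{theorem}

\begin{proof}
The second paragraph follows from Proposition \ref{cofree} and Lemma \ref{injective}.

For $V=Q$ the map $\tau_n:C_n\otimes\cW\to Q_n$ is also right $\cW$--linear. So for any $\cW$--module $E$ we have
\begin{equation}\label{pieces}
Q_n\otimes_{\cW}E\simeq C_n\otimes E,
\end{equation}
and the invariants of this module are $\one\otimes E\simeq E$. The module $Q\otimes_{\cW}E$ is the direct limit of the modules (\ref{pieces}). The transition maps are the identity on invariants, hence injective. Thus $\Wh(Q\otimes_{\cW}E)=\one\otimes E\simeq E$. This gives (E3) for $Q\otimes_{\cW}E$, while (E1) and (E2) are inherited from $Q$.

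If $V$ is equivariant, then (\ref{pieces}) identifies the natural map $Q_n\otimes_{\cW}\Wh(V)\to V_n$ with the isomorphism $\tau_n$. In the limit, $Q\otimes_{\cW}\Wh(V)\to V$ is an isomorphism. So the two functors are mutually inverse.

Since $Q$ is a cyclic $A$--module, $Q\otimes_{\cW}E$ is finitely generated whenever $E$ is. Conversely, if $Q\otimes_{\cW}E$ is finitely generated, it is generated by $\one\otimes E'$ for a finitely generated submodule $E'\subset E$. Then $Q\otimes_{\cW}(E/E')=0$, and so $E=E'$.
\end{proof}

\begin{remark}
The form of the equivalence used for localization, \cite[Proposition 8.3]{S3}, concerns right modules with a central character. It follows as well. With the opposite multiplication and the same comultiplication, $U$ is the Hopf algebra attached to $(q^{-1},s)$, and (M1)--(M3) still hold. So Theorem \ref{main} applies to right modules. A central element $z$ of $U$ acts on $Q\otimes_{\cW}E$ through the action of $z\one\in\cW$ on $E$, so the equivalence respects central characters.
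\end{remark}

\end{document}
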